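\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pby}{\mathbb{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\sod}{\mathrm{SO}(d)}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nml}{\mathbf{n}}
\newcommand{\mix}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\dn}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Basins of attraction for inelastic Maxwell molecules]
{The basin of attraction of infinite energy equilibria
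for inelastic Maxwell molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which initial data relax to equilibrium under the homogeneous
Boltzmann equation for inelastic Maxwell molecules with cut-off, and under a
general class of kinetic equations in dimension $d\ge3$. Bassetti, Ladelli and
Matthes proved convergence for data in the normal domain of attraction of a
full $\alpha$-stable law, and expected this condition to be sharp. We show that
it is not. A solution for Maxwell molecules converges weakly if and only if the
$\alpha$th moment of its initial datum has an asymptotic density over the
shells $s<\log|v|\le s+b\sqrt s$. It is tight if and only if these shell
averages are bounded. We also find all stationary solutions, exhibit tight
solutions without a limit, and prove convergence after rescaling for every
datum of tail index $\alpha$. The proof expresses the solution, asymptotically,
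as an explicit function of the solution of the linearized equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation}
Let $d\ge3$. We study the long-time behaviour of the velocity distribution
$\mu(t)$ of a spatially homogeneous gas of inelastic Maxwell molecules with
cut-off \cite{BCG99}. It solves
\begin{equation}\label{eq:boltz}
 \partial_t\mu(t)+\mu(t)=Q_+(\mu(t),\mu(t)),\qquad \mu(0)=\mu_0 ,
\end{equation}
where $\mu_0$ is a probability measure on $\R^d$. Here $Q_+(\mu,\mu)$ is the law
of
\begin{equation}\label{eq:rule}
 v'=\frac{v+v_*}2+\frac\delta2(v-v_*)+\frac{1-\delta}2|v-v_*|\,\nml
\end{equation}
for independent $v,v_*$ with law $\mu$, and $\delta\in(0,1/2)$ measures the
inelasticity. The unit vector $\nml$ has a probability density of the form
$\theta\mapsto\mathfrak b(\theta\cdot(v-v_*)/|v-v_*|)$ with respect to the
uniform distribution $\uu$ on the unit sphere.

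For the characteristic function, the equation reads \cite{BCG99,BLM}
\begin{equation}\label{eq:fourier}
 \partial_t\hat\mu(t;\xi)+\hat\mu(t;\xi)
 =\E\big[\hat\mu(t;\xi^-)\,\hat\mu(t;\xi^+)\big],
\end{equation}
with
\begin{equation}\label{eq:xipm}
 \xi^-=\frac{1-\delta}2(\xi-|\xi|\nml),\qquad \xi^+=\xi-\xi^- ,
\end{equation}
where $\nml$ now has density $\mathfrak b(\theta\cdot\xi/|\xi|)$. The law of
the pair $r^\pm=|\xi^\pm|/|\xi|$ does not depend on $\xi$. The function
\begin{equation}\label{eq:S}
 \CS(s)=\E\big[(r^-)^s+(r^+)^s\big]-1
\end{equation}
has exactly one zero $\alpha$, which lies in $(1,2)$. There is a probability
measure $\mix$ on $[0,\infty)$, recalled in Proposition~\ref{prop:DL}, such that
\begin{equation}\label{eq:equil}
 \hat\mu_\infty^c(\xi)=\Phi(c|\xi|^\alpha),\qquad
 \Phi(z)=\int e^{-zu}\,\mix(\dn u),
\end{equation}
is a stationary solution for every $c\ge0$. For $c>0$ it has infinite energy.
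We ask which data are attracted by it.

\subsection{Related results}
We abbreviate ``normal domain of attraction'' to NDA. The following results are
the closest to ours.
\begin{itemize}
\item \emph{Sufficient conditions for convergence.}
Radial data with a prescribed expansion of $\hat\mu_0$ at the origin are
treated in \cite{BCG09}. Stability in Fourier metrics without cut-off is
studied in \cite{Qi}. Bassetti, Ladelli and Matthes \cite{BLM} proved that
$\mu(t)$ converges to some $\mu_\infty^c$ if $\mu_0$ is centered and lies in the
NDA of a full $\alpha$-stable law. Their theorem covers an abstract class of
equations, which we adopt. They expected that every other solution concentrates
at the origin or tends vaguely to zero \cite[Section~1.3]{BLM}. For heavy-tailed
data, the one-dimensional theory \cite{BLM11,BBM,BDM} also works within an NDA.

\item \emph{Stationary solutions.}
Mentemeier and Verovkin \cite{MV} classified the stationary solutions of the
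abstract equation for $d=3$ and $\alpha\ne1$, under the a priori bound
$\mu\{|v|>R\}\le CR^{-\alpha}$. They need no centering and no mixing assumption
on the rotations. Their method is that of the fixed point theory of smoothing
transformations, see \cite{DL,MM}.

\item \emph{Necessary conditions for convergence.}
For one-dimensional Kac-type equations, \cite{GR,PR} state that an NDA
condition is necessary. We return to these statements in
Remark~\ref{rem:kac}. We know of no description of the basins of attraction
for \eqref{eq:boltz}.
\end{itemize}

\subsection{Results and method}
For $b>0$ and $s\ge1$, define the shell averages
\begin{equation}\label{eq:W}
 W_b(s)=\frac1{b\sqrt s}\int_{\{s<\log|v|\le s+b\sqrt s\}}|v|^\alpha\,\mu_0(\dn v).
\end{equation}
Put $m=-\CS'(\alpha)>0$ and $\sigma^2=\CS''(\alpha)>0$, and let
\begin{equation}\label{eq:gK}
 g_t(y)=\frac1{\sqrt{2\pi\sigma^2t}}\exp\Big(-\frac{(y-mt)^2}{2\sigma^2t}\Big),
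 \qquad
 K(z)=\frac{\Gamma(d/2)\,\Gamma(1-z/2)}{z\,2^z\,\Gamma((d+z)/2)} .
\end{equation}
Our general results are Theorems~\ref{thm:main} and~\ref{thm:beyond}. For
Maxwell molecules they give the following.

\begin{theorem}\label{thm:maxwell}
Let $\mu(t)$ solve \eqref{eq:boltz}--\eqref{eq:rule}, where $\mu_0$ is an
arbitrary probability measure on $\R^d$.
\begin{enumerate}
\item[(i)] The family $(\mu(t))_{t\ge0}$ is tight if and only if
$\sup_{s\ge1}W_1(s)<\infty$. In that case $\mu_0$ has a mean $\bar v$, and
for every $\xi$, as $t\to\infty$,
\[
 \hat\mu(t;\xi)-e^{i\xi\cdot\bar v}\,\Phi\big(c(t)|\xi|^\alpha\big)\to0,
 \qquad
 c(t)=K(\alpha)\int|v-\bar v|^\alpha g_t(\log|v-\bar v|)\,\mu_0(\dn v).
\]
\item[(ii)] The solution converges weakly to a probability measure if and only
if there is $\Lambda\in[0,\infty)$ such that
\[
 \lim_{s\to\infty}W_b(s)=\Lambda\qquad\text{for every }b>0 .
\]
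The limit is the translate by $\bar v$ of $\mu_\infty^c$, with
$c=K(\alpha)\Lambda$.
\item[(iii)] The translates of the measures $\mu_\infty^c$, $c\ge0$, are the
only stationary probability measures.
\item[(iv)] Suppose that $\log\mu_0\{|v|>R\}\sim-\alpha\log R$ as $R\to\infty$,
and let $V_t$ have law $\mu(t)$. Then there is $\ell(t)=e^{o(t)}$ such that
$(V_t-\bar v)/\ell(t)$ converges in law to $\mu_\infty^1$.
\end{enumerate}
\end{theorem}

The criteria involve only the law of $|v|$, and they allow wild oscillations
of $R^\alpha\mu_0\{|v|>R\}$. In Section~\ref{sec:examples} we give data outside
the domain of attraction of every stable law that relax to an equilibrium with
$c>0$. We also give tight solutions that have no limit. Each of these examples
refutes the expectation formulated in \cite{BLM}. Part (iv) applies in
particular to the whole domain of attraction of an $\alpha$-stable law, normal
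or not.

The proof does not use the central limit theorem for the velocities. Let $a$
solve the equation obtained by linearizing \eqref{eq:fourier} at $\hat\mu=1$,
with $a(0)=1-\hat\mu_0$. We show that $\Phi(a)$ solves the nonlinear equation
up to an error whose effect vanishes as $t\to\infty$. In the variable
$-\log|\xi|$, the linear equation is driven by a random walk with drift $m$ and
variance $\sigma^2$. At time $t$ the solution therefore depends on the initial
velocities with $\log|v|=mt+O(\sqrt t)$, which explains the shells in
\eqref{eq:W}.

Several ingredients come from earlier work. The tree representation is that of
\cite{BLM}, in the continuous-time form of \cite{BBM,MV}. Comparison of two
solutions through the linearized equation is used in \cite{BCG09}. That a
supercritical front is located by the linear equation is known for the
Fisher--KPP equation \cite{Bramson,Lau}, and
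Proposition~\ref{prop:lin} is a statement of the same nature.
Lemma~\ref{lem:iso} uses a coupling in the spirit of Tanaka \cite{Tanaka}, and
Lemma~\ref{lem:slow} is a ratio limit theorem in the tradition of
\cite{Stone67}. The equivalence of Gaussian means and moving averages of length
$\sqrt s$ is classical in Tauberian theory, see \cite{BT}.

\subsection{Plan of the paper}
Section~\ref{sec:abstract} contains the abstract model and the main theorems.
Section~\ref{sec:maxwell} deduces Theorem~\ref{thm:maxwell} and presents the
examples. The linearized equation is analyzed in Section~\ref{sec:linear}, and
the main theorems are proved in Section~\ref{sec:proof}. The Appendix collects
the local limit estimates and the Tauberian lemma.

\section{The abstract equation}\label{sec:abstract}

\subsection{Notations}
The letter $C$ denotes constants that may change from line to line. For a
function $f$ on $\R^d$, we write $\bar f(\rho)=\int f(\rho\theta)\,\uu(\dn\theta)$
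for its spherical mean. Let $\Omega(s)=\int\cos(s\theta_d)\,\uu(\dn\theta)$.
There is $\kappa_0>0$ such that, for $s\ge0$,
\begin{equation}\label{eq:Omega}
 \kappa_0(1\wedge s^2)\le1-\Omega(s)\le2(1\wedge s^2),\qquad
 |s\Omega'(s)|\le C(1\wedge s^2).
\end{equation}
For large $s$ the last bound follows by integration by parts: $\theta_d$ has
density proportional to $(1-z^2)^{(d-3)/2}$, and $z(1-z^2)^{(d-3)/2}$ has
bounded variation on $[-1,1]$ because $d\ge3$.

Given $\alpha\in(0,2)$, put $k(y)=e^{\alpha y}(1-\Omega(e^{-y}))$. By
\eqref{eq:Omega}, there are $\omega,L>0$ with
\begin{equation}\label{eq:k}
 0<k(y)\le2e^{-\omega|y|},\qquad k(x+y)\le e^{L|y|}k(x).
\end{equation}
For $0<\Re z<2$, the integral $\int_0^\infty(1-\Omega(s))s^{-1-z}\dn s$ is the
product of $\int_0^\infty(1-\cos s)s^{-1-z}\dn s$ and
$\int|\theta_d|^z\uu(\dn\theta)$. This product equals $K(z)$ from
\eqref{eq:gK}. Hence
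\begin{equation}\label{eq:mellin}
 \int_\R k(y)e^{i\zeta y}\,\dn y=K(\alpha+i\zeta)\ne0\qquad(\zeta\in\R).
\end{equation}

\subsection{Assumptions and main theorems}
Following \cite{BLM}, let $(r^-,r^+,R^-,R^+)$ be a random element of
$[0,\infty)^2\times\sod^2$. We consider \eqref{eq:fourier} with
\[
 \xi^\pm=\rho\,r^\pm\CO R^\pm\ee_d\qquad
 \text{for }\xi=\rho\,\CO\ee_d,\quad\rho\ge0,\ \CO\in\sod .
\]
Define $\CS$ by \eqref{eq:S}. We make three hypotheses.
\begin{itemize}
\item[(H1)] \emph{The law of $(\xi^-,\xi^+)$ depends on $\xi$ only, and not on
the choice of $\CO$.}
\item[(H2)] \emph{$\CS(\alpha)=0$ and $\CS(\alpha\gamma)<0$ for some
$\alpha\in(0,2)$ and $\gamma>1$, and $\pby\{r^->0\}+\pby\{r^+>0\}>1$.}
\item[(H3$^*$)] \emph{With positive probability, at least one of the vectors
$r^\pm R^\pm\ee_d$ is not in $\R\ee_d$.}
\end{itemize}
The first two are those of \cite{BLM}. Hypothesis (H3) there requires the laws
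of $R^\pm$, weighted by $(r^\pm)^\alpha$, to be non-singular with respect to the
Haar measure. It implies (H3$^*$). If (H3$^*$) fails, then \eqref{eq:fourier}
splits into independent equations on the lines through the origin.

As in \cite{BLM}, we consider solutions of \eqref{eq:fourier} that consist of
characteristic functions of probability measures $\mu(t)$. This property is
automatic for \eqref{eq:rule}; for abstract kernels see \cite[Remark~3.2]{MV}.
Since $|\partial_t\hat\mu|\le2$, the curve $t\mapsto\mu(t)$ is weakly
continuous. We also keep the centering convention of \cite{BLM}:
\begin{itemize}
\item[(C)] \emph{If $\alpha>1$ and $\mu_0$ has a finite first moment, then its
mean is zero.}
\end{itemize}

\begin{proposition}[\cite{DL}; see {\cite[Proposition~2]{BLM}}]\label{prop:DL}
Under {\rm(H2)} there is a unique probability measure $\mix$ on $[0,\infty)$
with mean one whose Laplace transform satisfies
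\begin{equation}\label{eq:fix}
 \Phi(z)=\E\big[\Phi((r^-)^\alpha z)\,\Phi((r^+)^\alpha z)\big]
 \qquad(\Re z\ge0).
\end{equation}
Moreover $\int u^\gamma\,\mix(\dn u)<\infty$.
\end{proposition}

By convexity, $\CS<0$ on $(\alpha,\alpha\gamma]$ and $m=-\CS'(\alpha)>0$. We
define $\sigma^2$, $g_t$ and $W_b$ as in the introduction. The formulas
\[
 \int f\,\dn\varpi=\E\sum_\pm(r^\pm)^\alpha f(-\log r^\pm),\qquad
 \int f\,\dn\nu=\int|v|^\alpha f(\log|v|)\,\mu_0(\dn v)
\]
define a probability measure $\varpi$ and a locally finite measure $\nu$ on
$\R$. Terms with $r^\pm=0$ or $v=0$ are omitted.

Let $G$ be the closed subgroup of $\R$ generated by the support of $\varpi$.
Either $G=\R$, or $G=\Delta\Z$ with $\Delta>0$. Accordingly, set
\[
 f_G(x)=\int_\R f(y)\,\dn y\qquad\text{or}\qquad
 f_G(x)=\Delta\sum_{j\in\Z}f(x+j\Delta).
\]
We identify $C(\R/G)$ with the continuous $G$-periodic functions. In the main
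case $G=\R$, the quotient is a point, measures on it are numbers, and
$k_G\equiv K(\alpha)$. Finally, put
\[
 c(t,x)=\int k_G(x-y)\,g_t(y)\,\nu(\dn y).
\]

\begin{theorem}\label{thm:main}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3$^*$)}, and let $\mu_0$ satisfy {\rm(C)}.
\begin{enumerate}
\item[(i)] The family $(\mu(t))_{t\ge0}$ is tight if and only if
\begin{equation}\label{eq:B}
 \sup_{s\ge1}W_1(s)<\infty .
\end{equation}
In that case, for every $\xi\ne0$,
\begin{equation}\label{eq:track}
 \hat\mu(t;\xi)-\Phi\big(|\xi|^\alpha c(t,-\log|\xi|)\big)\to0
 \qquad(t\to\infty).
\end{equation}
\item[(ii)] The solution converges weakly to a probability measure if and only
if there is a finite measure $\Lambda$ on $\R/G$ such that
\begin{equation}\label{eq:Conv}
 \lim_{s\to\infty}\frac1{b\sqrt s}\int_{(s,s+b\sqrt s]}f\,\dn\nu=\int f\,\dn\Lambda
 \qquad\text{for all }b>0,\ f\in C(\R/G).
\end{equation}
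The limit has the characteristic function
\begin{equation}\label{eq:limit}
 \xi\mapsto\Phi\Big(|\xi|^\alpha\int k_G(-\log|\xi|-y)\,\Lambda(\dn y)\Big).
\end{equation}
\end{enumerate}
In particular, every stationary solution that satisfies {\rm(C)} is of the form
\eqref{eq:limit}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~3]{BLM}. If $\mu_0$ is in the NDA
of an $\alpha$-stable law, then $R^\alpha\mu_0\{|v|>R\}$ has a finite limit $B$.
Integration by parts gives $\nu((s,s+l])\to\alpha Bl$ for each $l>0$. So
\eqref{eq:Conv} holds with $\Lambda$ uniform of mass $\alpha B$, and the limit
is $\mu_\infty^c$ with $c=\alpha BK(\alpha)$. (In terms of the L\'evy measure,
this is the constant of \cite{BLM} multiplied by $\pi$, a factor that is missing
in the arXiv version.) Fullness, hypothesis (H3), and the additional condition
imposed in \cite{BLM} for $\alpha=1$ are not needed.
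\end{remark}

The second theorem includes solutions that are not tight. Let $(S_t)$ be the
compound Poisson process with rate one and jump law $\varpi$, and define
\begin{equation}\label{eq:H}
 H(t,x)=\int\E\big[k(x+S_t-y)\big]\,\nu(\dn y),\qquad A(t)=H(t,0).
\end{equation}
We use the moment condition
\begin{itemize}
\item[(M)] $\int|v|^q\,\mu_0(\dn v)<\infty$ \emph{for all} $q\in(0,\alpha)$.
\end{itemize}

\begin{theorem}\label{thm:beyond}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(H3$^*$)}, {\rm(C)} and {\rm(M)}.
\begin{enumerate}
\item[(i)] Let $t_n\to\infty$. The sequence $(\mu(t_n))$ is tight if and only if
$(A(t_n))$ is bounded. If $r^\pm>0$ a.s., then $\mu(t_n)$ tends vaguely to zero
if and only if $A(t_n)\to\infty$.
\item[(ii)] If $G=\R$ and $\log\mu_0\{|v|>R\}\sim-\alpha\log R$, then there is
$\ell(t)=e^{o(t)}$ such that $\hat\mu(t;\xi/\ell(t))\to\Phi(|\xi|^\alpha)$ for
all $\xi$.
\end{enumerate}
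\end{theorem}

If (M) fails, the solution is not tight (Lemma~\ref{lem:mom}). We do not decide
in that case whether it tends vaguely to zero.

\subsection{Probabilistic representation}
For bounded or nonnegative $f$, set
\[
 \CL f(\xi)=\E[f(\xi^-)+f(\xi^+)],\qquad
 P_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\CL^n .
\]
These operators preserve positivity and bounded continuous functions. By (H1)
they commute with rotations and dilations, and hence with spherical means. Also
$P_t|\cdot|^q=e^{t\CS(q)}|\cdot|^q$. If $f(\xi)=|\xi|^\alpha h(-\log|\xi|)$ and
$f(0)=0$, then $\CL$ acts on $h$ by averaging over a jump of law $\varpi$.
Therefore
\begin{equation}\label{eq:spine}
 P_tf(\xi)=|\xi|^\alpha\,\E\big[h(-\log|\xi|+S_t)\big].
\end{equation}
For $\zeta$ near zero we have $\E e^{\zeta S_t}=e^{t\CS(\alpha-\zeta)}$. In
particular $S_t$ has mean $mt$ and variance $\sigma^2t$.

Consider a population that starts with one particle marked $(1,\mathrm{Id})$.
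At rate one, a particle marked $(\beta,O)$ is replaced by two particles marked
$(\beta r^\pm,OR^\pm)$, using an independent copy of $(r^-,r^+,R^-,R^+)$. Let
$(\beta_j(t),O_j(t))_j$ be the marks at time $t$. By
\cite[Proposition~4]{BLM} and the Wild sum,
\begin{equation}\label{eq:tree}
 \hat\mu(t;\rho\,\CO\ee_d)=\E\prod_j\hat\mu_0\big(\rho\beta_j(t)\CO O_j(t)\ee_d\big).
\end{equation}
By \cite[Lemma~11]{BLM}, the sums $M_t=\sum_j\beta_j(t)^\alpha$ converge a.s.\
to a variable $M$ with law $\mix$. Conditioning on the first splitting gives
$\E\sum_jf(\beta_j(t)O_j(t)\ee_d)=P_tf(\ee_d)$. In particular,
\begin{equation}\label{eq:mto}
 \E\sum_j\beta_j(t)^\alpha h(-\log\beta_j(t))=\E\,h(S_t).
\end{equation}

\section{The case of inelastic Maxwell molecules}\label{sec:maxwell}

\subsection{Verification of the hypotheses}
Take $\xi=\ee_d$ in \eqref{eq:xipm}, put $r^\pm=|\xi^\pm|$, and choose $R^\pm$
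measurably with $\xi^\pm=r^\pm R^\pm\ee_d$. The law of \eqref{eq:xipm} is
covariant under rotations and dilations, which gives (H1). The variable
$z=\nml\cdot\ee_d$ has a density on $(-1,1)$, and
\[
 (r^-)^2=\tfrac12(1-\delta)^2(1-z),\qquad
 (r^-)^2+(r^+)^2=1-\delta(1-\delta)(1-z).
\]
Thus $\CS(2)<0$, and $G=\R$ because $r^-$ has a density. Almost surely $\xi^-$
is not in $\R\ee_d$. This gives (H3$^*$) and $0<r^\pm<1$. By the strict triangle
inequality it also gives $r^-+r^+>1$, so that $\CS(1)>0$. Hence (H2) holds with
a unique $\alpha\in(1,2)$ and $\gamma=2/\alpha$.

\subsection{Proof of Theorem \ref{thm:maxwell}}
Tightness implies (M) by Lemma~\ref{lem:mom}, and \eqref{eq:B} implies (M) by
Proposition~\ref{prop:linear}. Neither implication uses (C). The hypothesis of
(iv) implies (M) as well. As $\alpha>1$, we may therefore assume that the mean
$\bar v$ exists.

Since $\xi^-+\xi^+=\xi$, the function $e^{-i\xi\cdot\bar v}\hat\mu(t;\xi)$ solves
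\eqref{eq:fourier}, and its initial datum satisfies (C). Let $W_b'$ be the shell
averages of this datum. As $|v|\to\infty$, a translation changes $\log|v|$ by
$o(1)$. So for $\eps>0$ and large $s$,
\[
 bW_b(s)\le(1+\eps)(b+\eps)W'_{b+\eps}(s-1),
\]
and the same holds with $W$ and $W'$ exchanged. Moreover $W_2$ is bounded
whenever $W_1$ is. The conditions in (i) and (ii), and the value of $\Lambda$,
are thus invariant under translations. All claims now follow from
Theorems~\ref{thm:main} and~\ref{thm:beyond} with $G=\R$. The measures
\eqref{eq:equil} are stationary by \eqref{eq:fix}. \qed

\subsection{Examples}\label{sec:examples}
Let $\tau\ge1$. For $j\ge1$, let $\uu_j$ be any centered probability measure on
the sphere of radius $\exp(j^\tau)$. With a normalizing constant $Z$, put
\[
 \mu_0=\frac1Z\sum_{j\ge1}\tau j^{\tau-1}e^{-\alpha j^\tau}\,\uu_j .
\]
The tail of $|v|$ loses a fixed fraction of its value at each of these radii,
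so it is not regularly varying. The $\alpha$th moment is infinite. Hence $\mu_0$
is in the domain of attraction of no stable law. We have
\[
 \nu=\frac1Z\sum_{j\ge1}\tau j^{\tau-1}\delta_{j^\tau},\qquad
 \nu((-\infty,s])=\frac sZ+O(s^{1-1/\tau}).
\]
Theorem~\ref{thm:maxwell} gives three regimes.
\begin{itemize}
\item If $1\le\tau<2$, then $W_b(s)\to1/Z$ for all $b$. The solution converges
to $\mu_\infty^c$ with $c=K(\alpha)/Z>0$. This happens although, for $\tau>1$,
the function $R^\alpha\mu_0\{|v|>R\}$ has lower limit $0$ and upper limit
$\infty$.
\item If $\tau=2$, then $W_1$ is bounded, but $W_1(j^2)=0$ and
$W_1(j^2-1)\to2/Z$. The solution is tight and has no limit. Its limit points
are the $\mu_\infty^c$ with $c$ in the nondegenerate interval
$[\liminf c(t),\limsup c(t)]$.
\item If $\tau>2$, then $W_1(j^\tau-1)\to\infty$, and the solution is not tight.
\end{itemize}

\begin{remark}\label{rem:kac}
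According to \cite{GR} and \cite[Theorem~2.2]{PR}, convergence in the
one-dimensional inelastic Kac model forces $R^\alpha\mu_0\{|v|>R\}$ to converge.
We do not use these statements. They point in the opposite direction to our
examples, however, so we explain why they cannot hold as stated for $\alpha<2$.

For symmetric data, that model has weights $r^\pm$ with densities and with
$(r^-)^\alpha+(r^+)^\alpha=1$. For small $\eps>0$, the function
$\hat\mu_0(\xi)=\exp(-|\xi|^\alpha(1+\eps\cos\log|\xi|))$ is the characteristic
function of a semistable law. The tree representation gives
\[
 \hat\mu(t;\xi)=\E\exp\Big(-|\xi|^\alpha\big(1+\eps\Re(|\xi|^iY_t)\big)\Big),
 \qquad Y_t=\sum_j\beta_j(t)^{\alpha+i}.
\]
Conditioning on the first splitting shows that $\E Y_t=e^{t\CS(\alpha+i)}\to0$
and
\[
 \frac{\dn}{\dn t}\E|Y_t|^2\le\CS(2\alpha)\,\E|Y_t|^2+|\E Y_t|^2 .
\]
Since $\CS(2\alpha)<0$, we get $Y_t\to0$ in $L^2$, so
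$\hat\mu(t;\xi)\to e^{-|\xi|^\alpha}$. But $(1-\hat\mu_0(\xi))/|\xi|^\alpha$ has
no limit at zero, so $R^\alpha\mu_0\{|v|>R\}$ has no finite limit.
\end{remark}

\section{Study of the linearized equation}\label{sec:linear}

From now on we assume (H1), (H2) and (H3$^*$). Put
\[
 u_0=1-\hat\mu_0,\qquad a(t,\cdot)=P_tu_0,\qquad h(x)=e^{\alpha x}\bar u_0(e^{-x}).
\]
Then $\partial_ta=\CL a-a$, $\Re a\ge0$, $a(t,0)=0$ and $|a(t,\cdot)|\le2e^t$.
Since $\bar u_0(\rho)=\int(1-\Omega(\rho|v|))\mu_0(\dn v)$, we have
$h(x)=\int k(x-y)\nu(\dn y)$. By \eqref{eq:spine}, \eqref{eq:H} and \eqref{eq:k},
\begin{equation}\label{eq:aH}
 \bar a(t,e^{-x})=e^{-\alpha x}H(t,x),\qquad H(t,x)=\E\,h(x+S_t),\qquad
 H(t,x+y)\le e^{L|y|}H(t,x).
\end{equation}
Under (M), \eqref{eq:Omega} gives $\bar u_0(\rho)\le C_q\rho^q$ for
$q\in(0,\alpha)$. Thus $h(x)\le C_\zeta e^{\zeta x}$ for all small $\zeta>0$.
Since $\CS(\alpha-2\zeta)\to0$ as $\zeta\to0$, we obtain for every $\eps>0$
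\begin{equation}\label{eq:crude}
 H(t,x)\le\|h(x+S_t)\|_{L^2}\le C_\eps\,e^{\eps(t+|x|)}\qquad(t\ge0,\ x\in\R).
\end{equation}

\subsection{Contraction in the angular variable}

\begin{lemma}\label{lem:iso}
Assume {\rm(M)} and {\rm(C)}. For every $q<\alpha$ close enough to $\alpha$,
there are $C,\eta>0$ such that
\[
 |a(t,\xi)-\bar a(t,|\xi|)|\le Ce^{-\eta t}|\xi|^q\qquad(t\ge0,\ \xi\in\R^d).
\]
\end{lemma}

\begin{proof}
Take $q\in(\alpha/2,\alpha)$, with $q>1$ if $\alpha>1$. Define
\[
 [f]=\sup\frac{|f(\rho\theta)-f(\rho\theta')|}{\rho^q\,|\theta-\theta'|^{\alpha/2}},
\]
where the supremum is over $\rho>0$ and unit vectors $\theta\ne\theta'$.
If $\alpha\le1$, then $u_0$ is H\"older continuous with exponent $q$. If
$\alpha>1$, then $\mu_0$ is centered, so $|\nabla u_0(\xi)|\le C|\xi|^{q-1}$.
In both cases $[u_0]<\infty$.

Let $\Pi$ be the orthogonal projection onto $E_0=\operatorname{span}(\ee_1,\ee_d)$.
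Given $\theta\ne\theta'$, choose $\CO\in\sod$ with $\CO\ee_d=\theta$ and
$\theta'\in\CO E_0$. Let $U$ be the rotation of the plane $\CO E_0$ that maps
$\theta$ to $\theta'$ and fixes the orthogonal complement. Then
$|U\CO w-\CO w|=|\theta-\theta'|\,|\Pi w|$ for all $w$. By (H1), we may compute
$\CL f(\rho\theta)$ with $\CO$ and $\CL f(\rho\theta')$ with $U\CO$. This gives
\[
 [\CL f]\le\vartheta(q)[f],\qquad
 \vartheta(q)=\E\sum_\pm(r^\pm)^q\,|\Pi R^\pm\ee_d|^{\alpha/2}.
\]
We have $\vartheta(\alpha)\le1$, with equality only if both vectors
$r^\pm R^\pm\ee_d$ lie in $E_0$ a.s. By (H1), the law of these vectors is
invariant under the rotations that fix $\ee_d$. As $d\ge3$, they would then also
lie in $\operatorname{span}(\ee_2,\ee_d)$, and hence in $\R\ee_d$. This
contradicts (H3$^*$). So $\vartheta(\alpha)<1$, and by continuity
$\eta=1-\vartheta(q)>0$ for $q$ near $\alpha$. Summing the series for $P_t$
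yields $[a(t,\cdot)]\le e^{-\eta t}[u_0]$, and the claim follows.
\end{proof}

\subsection{Slow variation in the radial variable}
We call a sequence $(t_n,x_n,\lambda_n)$ in $(0,\infty)\times\R\times(0,\infty)$
\emph{admissible} if $t_n\to\infty$ and $|x_n|+|\log\lambda_n|=o(t_n)$.

\begin{lemma}\label{lem:slow}
Assume {\rm(M)}. For an admissible sequence, put
\[
 H_n(s,y)=\frac{\lambda_n+H(t_n-s,x_n+y)}{\lambda_n+H(t_n,x_n)} .
\]
\begin{enumerate}
\item[(a)] $H_n(s,y)\to1$ for all $s\ge0$ and $y\in G$.
\item[(b)] For each $\eps>0$ there is $C$ such that
$H_n(s,y)\le Ce^{\eps(s+|y|)}$ for all large $n$, all $s\in[0,t_n]$ and all
$y\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H^\lambda=\lambda+H$, $h^\lambda=\lambda+h$ and $F^\lambda=\log H^\lambda$.
By \eqref{eq:aH}, $F^\lambda$ is $L$-Lipschitz in $x$.

(a) Let $B$ be a Borel set, and let $N_t(B)$ count the jumps of $S$ up to time
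$t$ with size in $B$. Conditioning on the total number of jumps, and using their
exchangeability, we obtain
\[
 \E\big[h^\lambda(x+S_t)\,N_t(B)\big]=t\int_BH^\lambda(t,x+y)\,\varpi(\dn y).
\]
Let $D_t=N_t(B)/t-\varpi(B)$. For $\eps>0$, the Cauchy--Schwarz inequality gives
\[
 \Big|\int_B\frac{H^\lambda(t,x+y)}{H^\lambda(t,x)}\,\varpi(\dn y)-\varpi(B)\Big|
 \le\eps+\frac{\|h^\lambda(x+S_t)\|_{L^2}}{\lambda}\,
 \big\|D_t\one_{\{|D_t|>\eps\}}\big\|_{L^2}.
\]
The last norm decays exponentially in $t$, because $N_t(B)$ is a Poisson
variable with mean $t\varpi(B)$. Along an admissible sequence, the fraction in
front of it is at most $e^{o(t_n)}$ by \eqref{eq:crude}. So the left-hand side
tends to zero along admissible sequences.

Since $\partial_tH(t,x)=\int(H(t,x+y)-H(t,x))\varpi(\dn y)$, the choice $B=\R$
yields
\begin{equation}\label{eq:dt}
 \partial_tF^{\lambda_n}(t_n,x_n)\to0 .
\end{equation}
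Next let $y$ be in the support of $\varpi$, and let $B$ be a small interval
around $y$. The Lipschitz bound shows that
\begin{equation}\label{eq:dx}
 F^{\lambda_n}(t_n,x_n+y)-F^{\lambda_n}(t_n,x_n)\to0 .
\end{equation}
The set of those $y$ for which \eqref{eq:dx} holds along all admissible
sequences is a group. It is closed, again by the Lipschitz bound, so it contains
$G$. Bounded shifts of $t_n$ preserve admissibility. Hence \eqref{eq:dt},
\eqref{eq:dx} and the mean value theorem give (a).

(b) Fix $y_0\in G$ with $y_0>0$. There is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:local}
 |\partial_tF^\lambda(t,x)|\le\eps,\qquad
 |F^\lambda(t,x+y_0)-F^\lambda(t,x)|\le\eps y_0
\end{equation}
whenever $t\ge1/\eta$ and $|x|+|\log\lambda|\le\eta t$. Otherwise, taking
$\eta=1/n$, we would find an admissible sequence that violates \eqref{eq:dt} or
\eqref{eq:dx}.

Let $n$ be large, and suppose first that $s+|y|\le\eta t_n/4$. Then
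\eqref{eq:local} holds with $\lambda=\lambda_n$ for all $t\in[t_n-s,t_n]$ and
$|x-x_n|\le|y|$. We move first in time and then in space by steps of length
$y_0$, and use the Lipschitz bound for the last incomplete step. This gives
$\log H_n(s,y)\le\eps(s+|y|)+Ly_0$.

If $s+|y|>\eta t_n/4$, then \eqref{eq:crude} and admissibility give, for any
$\eps'>0$ and large $n$,
\[
 H_n(s,y)\le C_{\eps'}e^{\eps'(3t_n+|y|)}\le C_{\eps'}e^{\eps'(1+12/\eta)(s+|y|)}.
\]
It remains to choose $\eps'=\eps/(1+12/\eta)$.
\end{proof}

\subsection{Boundedness and convergence}

\begin{proposition}\label{prop:linear}
The function $A$ is bounded if and only if \eqref{eq:B} holds. Under
\eqref{eq:B} the following are true.
\begin{enumerate}
\item[(a)] Condition {\rm(M)} holds. For each $x$, the function $c(t,x)$ is
bounded on $t\ge2$, and $H(t,x)-c(t,x)\to0$ as $t\to\infty$.
\item[(b)] The limit $\lim_{t\to\infty}c(t,x)$ exists for every $x$ if and only
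if \eqref{eq:Conv} holds for some $\Lambda$. The limit is then
$\int k_G(x-y)\Lambda(\dn y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $k_G$ is continuous, positive and periodic. By \eqref{eq:llt} in
the Appendix, $\E\,k(S_t-y)\ge C^{-1}t^{-1/2}$ for large $t$ and
$|y-mt|\le\sqrt{mt}$. Hence $W_1(mt)\le CA(t)$ for large $t$. Since $\nu$ is
locally finite, boundedness of $A$ implies \eqref{eq:B}.

Now assume \eqref{eq:B}. We have $\nu((-\infty,1])\le e^\alpha$. Let $y\ge1$ and
$l>0$. The part of $(y-l,y]$ to the right of $1$ is covered by consecutive
intervals $(s,s+\sqrt s]$ of total length at most $l+\sqrt y$. Therefore
\[
 \nu((y-l,y])\le C(l+\sqrt y).
\]
In particular $\nu((-\infty,y])\le Cy$, which gives (M). Moreover, the rescaled
measures $\nu_t(B)=t^{-1/2}\nu(mt+\sqrt t\,B)$ satisfy
\begin{equation}\label{eq:nut}
 \nu_t((j,j+1])\le C(1+|j|)^{1/2}\qquad(j\in\Z,\ t\ge2).
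\end{equation}
It follows that $\int g_t\,\dn\nu$ and $c(t,x)$ are bounded for $t\ge2$.
With $I_{t,j}=mt+\sqrt t\,(j,j+1]$, we have
\[
 |H(t,x)-c(t,x)|\le\sum_{j\in\Z}\nu_t((j,j+1])
 \sup_{y\in I_{t,j}}\sqrt t\,\big|\E\,k(x+S_t-y)-g_t(y)k_G(x-y)\big| .
\]
Each term tends to zero by \eqref{eq:llt}. By \eqref{eq:tail} and
\eqref{eq:nut}, the $j$th term is at most $C(1+|j|)^{-7/2}$. Dominated
convergence proves (a). Together with $A(t)\le2e^t$, this also shows that $A$ is
bounded.

For (b), note that the functions $k_G(x-\cdot)$, $x\in\R$, span a dense subspace
of $C(\R/G)$. This is trivial if $G=\R$. If $G=\Delta\Z$, it holds because no
Fourier coefficient of $k_G$ vanishes, by \eqref{eq:mellin}. As
$\int g_t\,\dn\nu$ is bounded, $c(t,x)$ converges for every $x$ if and only if
$\int fg_t\,\dn\nu$ converges for every $f\in C(\R/G)$. The limit is then a
positive functional, hence of the form $\int f\,\dn\Lambda$.
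Lemma~\ref{lem:tauber} completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Moments of tight solutions}

\begin{lemma}\label{lem:mom}
If $(\mu(t))_{t\ge0}$ is tight, then {\rm(M)} holds.
\end{lemma}

\begin{proof}
Let $\tilde\mu_0$ be the law of the difference of two independent vectors with
law $\mu_0$. Put
\[
 f=1-|\hat\mu_0|^2,\qquad
 \phi(\rho)=\int(1\wedge\rho^2|v|^2)\,\tilde\mu_0(\dn v).
\]
Then $|\hat\mu_0|\le e^{-f/2}$ and $f(\xi)\le2\phi(|\xi|)$. By \eqref{eq:Omega}
we also have $\bar f\ge\kappa_0\phi$. For $\rho>0$ and $\CO\in\sod$, let
\[
 Z_t(\CO)=\frac12\sum_jf\big(\rho\beta_j(t)\CO O_j(t)\ee_d\big),\qquad
 Z_t^*=\sum_j\phi(\rho\beta_j(t)).
\]
We have $0\le Z_t(\CO)\le Z_t^*$, and the Haar average of $Z_t(\CO)$ is at least
$\kappa_0Z_t^*/2$. By concavity, $1-e^{-Z}\ge(Z/Z^*)(1-e^{-Z^*})$ for
$0\le Z\le Z^*$. Hence \eqref{eq:tree} yields
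\[
 \int\big(1-|\hat\mu(t;\rho\theta)|\big)\,\uu(\dn\theta)
 \ge\frac{\kappa_0}2\,\E\big[1-e^{-Z_t^*}\big].
\]
By tightness, the left-hand side tends to zero as $\rho\to0$, uniformly in $t$.
Since $\E M=1$, we can fix $\rho>0$ such that
\begin{equation}\label{eq:small}
 \sup_t\E\big[1-e^{-Z_t^*}\big]<\E\big[1-e^{-M}\big].
\end{equation}

For $\eps\in(0,m)$, let $M_t^\eps$ be the part of the sum $M_t$ that comes from
the particles with $|\log\beta_j(t)+mt|\le\eps t$. By \eqref{eq:mto},
$\E[M_t-M_t^\eps]=\pby\{|S_t-mt|>\eps t\}\to0$. So $M_t^\eps\to M$ in
probability. There are at least $e^{\alpha(m-\eps)t}M_t^\eps$ such particles,
and $\phi$ is nondecreasing. Therefore
\[
 Z_t^*\ge\phi\big(\rho e^{-(m+\eps)t}\big)\,e^{\alpha(m-\eps)t}\,M_t^\eps .
\]
In view of \eqref{eq:small}, the factor in front of $M_t^\eps$ is less than one
for all large $t$. Consequently
\[
 \tilde\mu_0\{|v|>R\}\le\phi(1/R)=O\big(R^{-\alpha(m-\eps)/(m+\eps)}\big).
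\]
As $\eps$ is arbitrary, $\tilde\mu_0$ has finite moments of all orders below
$\alpha$. By Fubini's theorem, so does $\mu_0$.
\end{proof}

\subsection{Comparison with the linearized equation}
The following estimate is the central step.

\begin{proposition}\label{prop:lin}
Assume {\rm(M)} and {\rm(C)}. Let $t_n\to\infty$ and $\xi_n\ne0$ with
$\log|\xi_n|=o(t_n)$. If $z_n=\bar a(t_n,|\xi_n|)$ is bounded, then
$\hat\mu(t_n;\xi_n)-\Phi(z_n)\to0$.
\end{proposition}

\begin{proof}
{\bf Step 1: an approximate solution.}
Since $\Re a\ge0$, the function $\psi=\Phi(a)$ is well defined and
$|\psi|\le1$. Using $\partial_ta=\CL a-a$, we find
\[
 \CR(t,\xi):=\partial_t\psi(t,\xi)+\psi(t,\xi)-\E[\psi(t,\xi^-)\psi(t,\xi^+)]
 =\E\,\CE\big(a(t,\xi),a(t,\xi^-),a(t,\xi^+)\big),
\]
where
\[
 \CE(z,z_-,z_+)=\Phi'(z)(z_-+z_+-z)+\Phi(z)-\Phi(z_-)\Phi(z_+).
\]
By \eqref{eq:fix} and $\CS(\alpha)=0$,
\begin{equation}\label{eq:Ezero}
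 \E\,\CE\big(z,(r^-)^\alpha z,(r^+)^\alpha z\big)=0 .
\end{equation}

Fix $\kappa\in(1,\gamma\wedge2)$, and put $e(z)=\Phi(z)-1+z$. The measure $\mix$
has mean one and a finite moment of order $\kappa$. So for $\Re z\ge0$,
\[
 |e(z)|\le C|z|^\kappa,\qquad|\Phi'(z)+1|\le C|z|^{\kappa-1},\qquad
 |1-\Phi(z)|\le2|z|^{\kappa/2}.
\]
We can rewrite $\CE$ as
\[
 \CE=(\Phi'(z)+1)(z_-+z_+-z)+e(z)-e(z_-)-e(z_+)-(1-\Phi(z_-))(1-\Phi(z_+)).
\]
By Young's inequality, in the closed right half-plane,
\begin{equation}\label{eq:Ebound}
 |\CE(z,z_-,z_+)|\le C\big(|z|^\kappa+|z_-|^\kappa+|z_+|^\kappa\big).
\end{equation}

Both $\hat\mu$ and $\psi$ have modulus at most one. Hence $D=|\hat\mu-\psi|$
satisfies
\[
 D(t)\le e^{-t}D(0)+\int_0^te^{-(t-s)}\big(\CL D(s)+|\CR(s)|\big)\,\dn s .
\]
We iterate this inequality. The remainder after $N$ steps is at most
$2(2t)^N/N!$. Since $D(0)=|e(u_0)|$, we arrive at
\begin{equation}\label{eq:duhamel}
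 D(t)\le C\,P_t\big(|u_0|^\kappa\big)+\int_0^tP_s|\CR(t-s)|\,\dn s .
\end{equation}

{\bf Step 2: rescaling.}
It suffices to treat subsequences along which $z_n\to z$. Let $T_n$ be a
multiple of a rotation with $T_n\ee_d=\xi_n$. For $0\le s\le t_n$, put
\[
 a_n(s,\xi)=a(t_n-s,T_n\xi),\qquad\CR_n(s,\xi)=\CR(t_n-s,T_n\xi).
\]
Choose $\eps>0$ so small that Lemma~\ref{lem:iso} applies with $q=\alpha-\eps$,
and that the exponents $p_1=\kappa(\alpha-\eps)$ and $p_2=\kappa(\alpha+\eps)$
satisfy
\begin{equation}\label{eq:p}
 p_i\in(\alpha,\alpha\gamma),\qquad\CS(p_i)+\kappa\eps<0\qquad(i=1,2).
\end{equation}
This is possible because $\CS(\kappa\alpha)<0$.

Apply Lemma~\ref{lem:slow} with $x_n=-\log|\xi_n|$ and
$\lambda_n=e^{\alpha x_n}$. By \eqref{eq:aH},
\[
 \bar a_n(s,\rho)=\rho^\alpha\big((1+z_n)H_n(s,-\log\rho)-1\big).
\]
In Lemma~\ref{lem:iso} we may assume that $\eta\le\eps$, and then
\[
 |a_n(s,\xi)-\bar a_n(s,|\xi|)|
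 \le C\,e^{-\eta t_n}|\xi_n|^{\alpha-\eps}\,e^{\eps s}|\xi|^{\alpha-\eps}.
\]
Here $e^{-\eta t_n}|\xi_n|^{\alpha-\eps}\to0$. For large $n$, we conclude that
\begin{equation}\label{eq:dom}
 |a_n(s,\xi)|\le Ce^{\eps s}\big(|\xi|^{\alpha-\eps}+|\xi|^{\alpha+\eps}\big)
 \qquad(0\le s\le t_n,\ \xi\in\R^d).
\end{equation}
Moreover, for each fixed $s$,
\begin{equation}\label{eq:ptw}
 a_n(s,\xi)\to z|\xi|^\alpha\qquad
 \text{for all }\xi\in\Xi:=\{0\}\cup\{\xi:\log|\xi|\in G\}.
\end{equation}

{\bf Step 3: passage to the limit.}
The operators $P_s$ commute with $T_n$. So \eqref{eq:duhamel} gives
\[
 D(t_n,\xi_n)\le C\,P_{t_n}\big(|a_n(t_n,\cdot)|^\kappa\big)(\ee_d)
 +\int_0^{t_n}P_s|\CR_n(s,\cdot)|(\ee_d)\,\dn s .
\]
By \eqref{eq:dom}, the first term is at most
$C\sum_ie^{t_n(\CS(p_i)+\kappa\eps)}$, which tends to zero. By
\eqref{eq:Ebound} and \eqref{eq:dom},
\[
 |\CR_n(s,\xi)|\le Ce^{\kappa\eps s}\big(|\xi|^{p_1}+|\xi|^{p_2}\big).
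\]
The integrand is therefore bounded by $C\sum_ie^{s(\CS(p_i)+\kappa\eps)}$. This
function is integrable on $(0,\infty)$ by \eqref{eq:p}.

If $\xi\in\Xi$, then $\xi^\pm\in\Xi$ a.s. Hence \eqref{eq:ptw},
\eqref{eq:Ezero} and dominated convergence show that $\CR_n(s,\xi)\to0$ on
$\Xi$. The measure $f\mapsto P_sf(\ee_d)$ is carried by $\Xi$, so the integrand
tends to zero for each $s$. Thus $D(t_n,\xi_n)\to0$. Finally,
$a(t_n,\xi_n)=a_n(0,\ee_d)\to z$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:sub}
Assume {\rm(M)} and {\rm(C)}. Let $t_n\to\infty$ and $\log\ell_n=o(t_n)$, and
suppose that $\bar a(t_n,1/\ell_n)\to z<\infty$. Then, along a subsequence, the
images of $\mu(t_n)$ under $v\mapsto v/\ell_n$ converge weakly to a probability
measure $\mu_*$ with
\[
 \hat\mu_*(\xi)=\Phi\big(|\xi|^\alpha p(-\log|\xi|)\big)\qquad(\xi\ne0).
\]
Here $p\in C(\R/G)$ is nonnegative, $p(0)=z$, and $\inf p>0$ if $z>0$.
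\end{lemma}

\begin{proof}
Put $p_n(x)=\ell_n^{-\alpha}H(t_n,\log\ell_n+x)$. By \eqref{eq:aH}, we have
$p_n(0)\to z$ and $p_n(x+y)\le e^{L|y|}p_n(x)$. By the Arzel\`a--Ascoli theorem,
a subsequence converges locally uniformly to a function $p$ that satisfies the
same inequality. Lemma~\ref{lem:slow}(a), with $x_n=\log\ell_n+x$ and
$\lambda_n=\ell_n^\alpha$, shows that $p$ is $G$-periodic. So $p$ is bounded,
and it is bounded away from zero if $z>0$.

Since $\bar a(t_n,|\xi|/\ell_n)=|\xi|^\alpha p_n(-\log|\xi|)$,
Proposition~\ref{prop:lin} with $\xi_n=\xi/\ell_n$ gives the convergence of the
characteristic functions. The limit is continuous at the origin, so L\'evy's
continuity theorem applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:beyond}}
(i) If $(A(t_n))$ is bounded, then Lemma~\ref{lem:sub} with $\ell_n=1$ shows
that every subsequence of $(\mu(t_n))$ has a weakly convergent subsequence. So
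$(\mu(t_n))$ is tight.

Suppose next that $A(t_n)\to\infty$. The function $\bar a(t_n,\cdot)$ is
continuous, vanishes at $0$ and equals $A(t_n)$ at $1$. For large $n$ we can
thus choose $\ell_n>1$ with $\bar a(t_n,1/\ell_n)=1$, that is,
$\ell_n^\alpha=H(t_n,\log\ell_n)$. Then \eqref{eq:crude} gives
$\log\ell_n=o(t_n)$. By \eqref{eq:aH} we have $\ell_n^{\alpha+L}\ge A(t_n)$, so
$\ell_n\to\infty$.

Every subsequence has a further subsequence with a limit $\mu_*$ as in
Lemma~\ref{lem:sub}, with $z=1$. As $|\xi|\to\infty$, we have
$\hat\mu_*(\xi)\to\mix(\{0\})$. Integrating against wide Gaussian densities
gives $\mu_*(\{0\})=\mix(\{0\})$. Since $\ell_n\to\infty$, the portmanteau
theorem now yields
\[
 \limsup_{n\to\infty}\mu(t_n)\{|v|\le R\}\le\mix(\{0\})<1
 \qquad\text{for every }R>0 .
\]
So $(\mu(t_n))$ is not tight. If $r^\pm>0$ a.s., then letting $z\to\infty$ in
\eqref{eq:fix} gives $\mix(\{0\})=\mix(\{0\})^2$. Hence $\mix(\{0\})=0$, and
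$\mu(t_n)\to0$ vaguely. Applying these two cases to subsequences proves both
equivalences.

(ii) By \eqref{eq:Omega} and the hypothesis on the tail, for each $\eps>0$,
\[
 h(x)\ge\kappa_0e^{\alpha x}\mu_0\{|v|>e^x\}\ge C_\eps^{-1}e^{-\eps x}
 \qquad(x\ge0).
\]
Let $0<\eta<m/2$. With probability tending to one, $S_t-\eta t\in[0,2mt]$.
Hence $H(t,-\eta t)\ge e^{-o(t)}$, and $\bar a(t,e^{\eta t})\to\infty$. On the
other hand, \eqref{eq:crude} gives
$\sup_{\rho\le e^{-\eta t}}\bar a(t,\rho)\to0$.

For large $t$, let $1/\ell(t)$ be the smallest $\rho$ with $\bar a(t,\rho)=1$.
The two estimates show that $\log\ell(t)=o(t)$. Since $G=\R$,
Lemma~\ref{lem:sub} applies with $p\equiv1$ along any sequence $t_n\to\infty$.
This proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:main}}
(i) Suppose that $(\mu(t))$ is tight. Then (M) holds by Lemma~\ref{lem:mom}. By
Theorem~\ref{thm:beyond}(i) and the bound $A(t)\le2e^t$, the function $A$ is
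bounded. Proposition~\ref{prop:linear} gives \eqref{eq:B}.

Conversely, \eqref{eq:B} implies (M) and the boundedness of $A$, by the same
proposition. Tightness follows from Theorem~\ref{thm:beyond}(i) and the weak
continuity of $t\mapsto\mu(t)$. For fixed $\xi\ne0$, the function
$\bar a(t,|\xi|)=|\xi|^\alpha H(t,-\log|\xi|)$ is then bounded in $t$ by
\eqref{eq:aH}. Since $\Phi$ is Lipschitz on $[0,\infty)$,
Propositions~\ref{prop:lin} and~\ref{prop:linear}(a) give \eqref{eq:track}.

(ii) Weak convergence implies tightness, and \eqref{eq:Conv} implies
\eqref{eq:B}. For both implications we may therefore use (i). A tight family
converges weakly if and only if its characteristic functions converge
pointwise. The function $\Phi$ is continuous and strictly decreasing on
$[0,\infty)$, and $c(t,x)$ is bounded for $t\ge2$. By \eqref{eq:track},
$\mu(t)$ thus converges if and only if $c(t,x)$ converges for every $x$.
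Proposition~\ref{prop:linear}(b) identifies this condition with \eqref{eq:Conv}
and gives \eqref{eq:limit}.

The last assertion of the theorem follows because a stationary solution is its
own limit. \qed

\appendix
\section{Local limit estimates and a Tauberian lemma}

The variable $S_1$ has moments of all orders and an atom at zero, and its
support generates $G$. The local limit theorems of Stone \cite{Stone65} and
Gnedenko (see \cite{Stone67}) therefore give, as $t\to\infty$ through the
integers,
\begin{align*}
 \sup_{y\in\R}\sqrt t\,\big|\pby\{S_t\in y+I\}-|I|\,g_t(y)\big|&\to0
 &&\text{for each bounded interval $I$, if }G=\R,\\
 \sup_{y\in G}\sqrt t\,\big|\pby\{S_t=y\}-\Delta\,g_t(y)\big|&\to0
 &&\text{if }G=\Delta\Z .
\end{align*}
Both statements extend to real $t$ by conditioning on
$S_t-S_{\lfloor t\rfloor}$, because the derivatives of $g_t(y)$ in $t$ and in
$y$ are $O(1/t)$ uniformly in $y$. In particular,
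\begin{equation}\label{eq:conc}
 \sup_y\pby\{S_t\in[y,y+1]\}\le Ct^{-1/2}\qquad(t\ge1).
\end{equation}

\begin{lemma}
For each $x\in\R$,
\begin{gather}
 \lim_{t\to\infty}\ \sup_{y\in\R}\sqrt t\,
 \big|\E\,k(x+S_t-y)-g_t(y)\,k_G(x-y)\big|=0,\label{eq:llt}\\
 \E\,k(x+S_t-y)\le\frac{C_x}{\sqrt t}\Big(1+\frac{|y-mt|}{\sqrt t}\Big)^{-4}
 \qquad(t\ge2,\ y\in\R).\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:k} and \eqref{eq:conc}, the event $\{|S_t-y|>N\}$ contributes at
most $C_xe^{-\omega N}t^{-1/2}$ to the expectation. On its complement we apply
the local limit theorem. If $G=\R$, we first approximate $k$ uniformly by step
functions. If $G=\Delta\Z$, we sum over the lattice points within distance $N$
of $y$, where $g_t$ differs from $g_t(y)$ by $O(N/t)$. Letting $N\to\infty$
gives \eqref{eq:llt}.

For \eqref{eq:tail}, put $w=y-mt$. Write $S_t-mt=S'+S''$, where $S'$ and $S''$
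are independent copies of $S_{t/2}-mt/2$. Their fourth moments are at most
$Ct^2$. Conditioning on $S'$ and applying \eqref{eq:conc} to $S''$, we see that
the event $\{|S'|\ge|w|/3\}$ contributes at most
$C_xt^{-1/2}(1\wedge t^2w^{-4})$. The same holds for $\{|S''|\ge|w|/3\}$. On the
remaining event $|S_t-y|\ge|w|/3$. Its contribution is at most
\[
 C_xe^{-\omega|w|/6}\,\E\,e^{-\omega|S_t-y|/2}\le C_xt^{-1/2}e^{-\omega|w|/6}.
 \qedhere
\]
\end{proof}

The last lemma is a version of Beurling's Tauberian theorem, compare \cite{BT}.
We include a proof for the form that we need.

\begin{lemma}\label{lem:tauber}
Assume \eqref{eq:nut}. Let $f\ge0$ be bounded and measurable, and let
$J\in[0,\infty)$. Then $\int fg_t\,\dn\nu\to J$ as $t\to\infty$ if and only if
\begin{equation}\label{eq:win}
 \lim_{s\to\infty}\frac1{b\sqrt s}\int_{(s,s+b\sqrt s]}f\,\dn\nu=J
 \qquad\text{for every }b>0 .
\end{equation}
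\end{lemma}

\begin{proof}
Define $\nu_t^f$ like $\nu_t$, with $f\nu$ in place of $\nu$. These measures also
satisfy \eqref{eq:nut}. With $s=mt+z\sqrt t$ we have
\[
 \nu_t^f((z,z+b])=t^{-1/2}\int_{(s,s+b\sqrt t]}f\,\dn\nu,\qquad s/t\to m .
\]
By monotonicity in $b$, condition \eqref{eq:win} is therefore equivalent to the
vague convergence $\nu_t^f\to J\,\dn w$. Let $g$ be the centered normal density
with variance $\sigma^2$. Then $\int fg_t\,\dn\nu=\int g\,\dn\nu_t^f$. In view of
\eqref{eq:nut}, vague convergence implies that these integrals tend to $J$.

Conversely, suppose that they tend to $J$. By \eqref{eq:nut}, it suffices to
identify every vague limit $\nu_*=\lim\nu_{t_n}^f$ with $t_n\to\infty$. Fix
$z\in\R$, and put $t_n'=t_n+z\sqrt{t_n}/m$ and $b_n=\sqrt{t_n/t_n'}$. Then
$b_n\to1$, and by \eqref{eq:nut},
\[
 J=\lim_n\int fg_{t_n'}\,\dn\nu
 =\lim_n\int b_n\,g(b_n(w-z))\,\nu_{t_n}^f(\dn w)
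 =\int g(w-z)\,\nu_*(\dn w).
\]
Thus the tempered distribution $\nu_*-J\,\dn w$ has zero convolution with $g$.
The Fourier transform of $g$ is smooth and has no zeros, so $\nu_*=J\,\dn w$.
\end{proof}

\end{document}
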